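\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\OU}{\varOmega^U}
\newcommand{\OSO}{\varOmega^{SO}}
\newcommand{\Om}{\varOmega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Invariant Chern numbers of toric and Fano manifolds]{On
topologically invariant Chern numbers\\ of toric and Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

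\begin{abstract}
We solve Hirzebruch's problem on the topological invariance of
Chern numbers for toric manifolds, and for toric Fano manifolds,
in every dimension. A linear combination of Chern numbers is an
oriented diffeomorphism invariant of such manifolds if and only if
it is a combination of Pontryagin numbers and coefficients of the
$\chi_y$-genus. We also find all invariant congruences to odd
moduli. As a consequence, Fano manifolds have no invariant Chern
numbers outside this span. The proof exhibits polynomial
generators of the unitary bordism ring with $2$ inverted, in all
complex dimensions $\ge3$, as combinations of differences of
diffeomorphic toric Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}
The Chern numbers of a complex manifold are defined through its
complex structure, but some of their linear combinations depend
only on the underlying oriented manifold. The Euler number and the
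Pontryagin numbers are the evident examples. In 1954
Hirzebruch~\cite[Problem~31]{hirz54} asked for all combinations
that are topological invariants of smooth projective varieties.

The first non-invariant Chern number was found on a Fano manifold.
Borel and Hirzebruch~\cite{bo-hi} observed that
$U(4)/(U(2)\times U(1)\times U(1))$ has two invariant complex
structures, with $c_1^5$ equal to $4500$ and $4860$. The problem
for arbitrary projective varieties was settled half a century
later by Kotschick~\cite{kots09,kots12}: in complex dimensions
$\ge3$, every oriented diffeomorphism invariant is a combination
of the Euler and Pontryagin numbers. Schreieder and
Tasin~\cite{sc-ta16} then showed that most Chern numbers are not
even bounded on a fixed smooth manifold.

Kotschick's varieties are built from pairs of homeomorphic
surfaces of general type, so his theorem leaves the problem open
for Fano manifolds and for toric manifolds. The answers for these
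classes must in fact be different. The Todd genus of a Fano
manifold is always~$1$, and all coefficients $\chi^p$ of the
$\chi_y$-genus of a toric manifold are Betti numbers up to sign.
Moreover, Fano manifolds form only finitely many families in each
dimension, by Koll\'ar, Miyaoka and Mori~\cite{k-m-m92}. This
rules out the usual way of producing examples, in which one twists
by a sufficiently ample line bundle.

Earlier results for these classes concern particular families or
small dimensions. Kotschick and Terzi\'c~\cite{ko-te09} extended
the example of Borel and Hirzebruch to a series of partial flag
manifolds. Higashitani, Kurimoto and Masuda~\cite{h-k-m22} studied
the diffeomorphism classification of toric Fano manifolds of small
dimension or large Picard number. With no Fano condition,
Schreieder~\cite{schr14} determined the ideal in
$\OU\otimes\Zh$ generated by differences of the diffeomorphic
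manifolds $\C P(\xi)$ and $\C P(\xi^*)$. In the opposite
direction, it was shown recently~\cite{uniq26} that the cohomology
ring together with the total Chern class determines a toric Fano
manifold.

We give a complete answer for toric manifolds, and the answer is
the same for toric Fano manifolds. The oriented invariants are
spanned by the numbers $\chi^p$ and the Pontryagin numbers, and
the unoriented invariants by the numbers $\chi^p$ alone
(Corollary~\ref{rational}). This holds with values in any abelian
group in which $2$ is invertible (Theorem~\ref{main}), so there
are no further invariant congruences to an odd modulus. The same
theorem covers projective manifolds with $h^{p,q}=0$ for $p\ne q$,
and symplectic manifolds having a Hamiltonian circle action with
isolated fixed points.

For arbitrary Fano manifolds we obtain that every invariant
combination lies in the span of the $\chi^p$ and the Pontryagin
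numbers (Corollary~\ref{fano}). In particular, for $n\ge5$ every
Chern number other than $c_n$ and $c_1c_{n-1}$ takes two different
values on some pair of diffeomorphic Fano $n$-folds
(Corollary~\ref{single}). This settles the oriented problem for
all Fano manifolds of dimension $\le4$. In higher dimensions we do
not decide whether the $\chi^p$ themselves are invariants of
non-toric Fano manifolds, and we do not treat congruences modulo
powers of~$2$. The first of these questions is discussed at the
end of the paper.

As in Kotschick's work, we translate the problem into the
description of an ideal in the unitary bordism ring, and look for
polynomial generators adapted to this ideal
(Theorem~\ref{ideals}). Our generators come from two families of
toric Fano manifolds, of Picard numbers $3$ and~$4$. They fibre
over odd-dimensional projective spaces, and conjugating the base
changes the sign of the characteristic number $s_n$ while
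preserving the Fano property. We use two results of L\"u and
Panov~\cite{lu-pa16}: their toric generators of the unitary
bordism ring, and their calculation of the greatest common divisor
of certain differences of binomial coefficients.

\section{Toric Fano manifolds and bundles over projective spaces}
We fix notation and describe the operation that produces all our
examples. General references for toric geometry are
Fulton~\cite{fult93} and Buchstaber and Panov~\cite{bu-pa15}.

By a \emph{toric manifold} we mean a smooth projective toric
variety. A toric manifold $V$ of complex dimension $n$ is given by
a complete regular fan $\Sigma$ with respect to a lattice
$N\cong\Z^n$. We refer to the primitive generators
$w_1,\ldots,w_m\in N$ of its one-dimensional cones as the
\emph{rays} of~$V$. The ray $w_i$ corresponds to an invariant
divisor, whose class in $H^2(V;\Z)$ is denoted by~$D_i$. We
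identify a class in $H^{2n}(V;\Z)$ with its value on the
fundamental class. A projective manifold is \emph{Fano} if its
anticanonical bundle is ample. The following facts are standard.

\begin{theorem}\label{toric}
Let $V$ be a toric manifold of complex dimension $n$.
\begin{itemize}
\item[(a)] We have $\sum_i\varphi(w_i)D_i=0$ for every linear
function $\varphi\colon N\to\Z$. A product of classes $D_i$ with
distinct indices is $0$ if the corresponding rays do not span a
cone of $\Sigma$, and is $1$ if they span an $n$-dimensional cone.
\item[(b)] The total Chern class of $V$ is $\prod_i(1+D_i)$, and
$h^{p,q}(V)=0$ for $p\ne q$.
\item[(c)] For an $n$-dimensional cone $\sigma$, let
$\varphi_\sigma$ be the linear function equal to $1$ on the rays
of~$\sigma$. Then $V$ is Fano if and only if
$\varphi_\sigma(w_i)<1$ for all such $\sigma$ and all
$w_i\notin\sigma$.
\end{itemize}
\end{theorem}

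Since $V$ is defined over the reals, it has an antiholomorphic
involution. This involution reverses the orientation exactly when
$n$ is odd.

\begin{construction}\label{twist}
Let $F$ be a toric manifold with lattice $N$ and rays
$w_1,\ldots,w_m$. Given $\lambda\in N$ and an integer $a\ge1$,
consider in $N\oplus\Z^a$ the vectors $w_1,\ldots,w_m$ together
with
\[
  r_j=(0,e_j),\quad 1\le j\le a,\qquad
  r_0=(\lambda,-e_1-\cdots-e_a),
\]
where $e_1,\ldots,e_a$ is the standard basis of~$\Z^a$. Thus
\begin{equation}\label{sumr}
  r_0+r_1+\cdots+r_a=\lambda.
\end{equation}
They are the rays of a fan whose maximal cones are spanned by a
maximal cone of $F$ and all but one of the~$r_j$. We denote the
resulting toric manifold by $F(a;\lambda)$.

It is a bundle over $\C P^a$ with fibre~$F$. Viewing $\lambda$ as
a one-parameter subgroup of the torus of $F$, we have
\begin{equation}\label{quot}
  F(a;\lambda)=(S^{2a+1}\times F)/S^1,\qquad
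  t\cdot(z,x)=(tz,\lambda(t)^{-1}x).
\end{equation}
All the rays $r_j$ have the same divisor class, the pullback of
the hyperplane class of~$\C P^a$.
\end{construction}

\begin{lemma}\label{isfano}
If $F$ is Fano and $\lambda$ is a ray of $F$, then $F(a;\lambda)$
is Fano.
\end{lemma}
\begin{proof}
Consider the maximal cone spanned by a maximal cone $\sigma$ of
$F$ and the rays $r_j$ with $j\ne k$. Let $\varphi$ be the linear
function equal to $1$ on its rays. The restriction of $\varphi$ to
$N$ is $\varphi_\sigma$, so $\varphi(w_i)<1$ for
$w_i\notin\sigma$, and $\varphi(\lambda)\le1$. The only other ray
outside the cone is $r_k$, and \eqref{sumr} gives
$\varphi(r_k)=\varphi(\lambda)-a\le0$. Now apply
Theorem~\ref{toric}~(c).
\end{proof}

\begin{lemma}\label{isdiff}
The manifolds $F(a;\lambda)$ and $F(a;-\lambda)$ are
diffeomorphic.
\end{lemma}
\begin{proof}
Take $(z,x)\mapsto(\bar z,x)$ in~\eqref{quot}. This map sends
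$(tz,\lambda(t)^{-1}x)$ to $(s\bar z,\lambda(s)x)$ with
$s=t^{-1}$. It therefore takes the orbits of the action defined by
$\lambda$ to the orbits of the action defined by~$-\lambda$.
\end{proof}

Consequently, a toric Fano manifold $F$ with a pair of
\emph{opposite} rays $\pm e$ gives, for each $a\ge1$, a pair of
diffeomorphic toric Fano manifolds $F(a;\pm e)$.

\begin{example}\label{exL}
Let $F=\C P^k$ and let $\lambda$ be one of its rays. Then
$F(a;\lambda)$ is the projectivisation
$L(a,k)=\C P(\eta\oplus\underline{\C}^k)$, where $\eta$ is the
tautological line bundle over~$\C P^a$. It is Fano by
Lemma~\ref{isfano}.
\end{example}

\section{Bordism and invariant Chern numbers}
We now restate Hirzebruch's problem in terms of ideals. The facts
about bordism rings used below can be found in
Stong~\cite{ston68}.

Rational linear combinations of Chern numbers in complex dimension
$n$ are the same as homomorphisms $\OU_{2n}\to\Q$, where $\OU$ is
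the unitary bordism ring. Let $s_n[M]$ denote the Chern number
given by the sum of the $n$th powers of the Chern roots. For a
toric manifold of complex dimension $n$, Theorem~\ref{toric}~(b)
gives
\begin{equation}\label{sn}
  s_n[V]=D_1^n+\cdots+D_m^n.
\end{equation}
Set $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$
otherwise. Note that $m_n\in\{1,2\}$ when $n$ is odd. We write
$\Om=\OU\otimes\Zh$. The theorem of Milnor and Novikov takes the
following form when $2$ is inverted.

\begin{theorem}\label{milnor}
The ring $\Om$ is a polynomial algebra over $\Zh$ with one
generator in each degree $2n>0$. Elements $x_n\in\Om_{2n}$,
$n\ge1$, form a system of polynomial generators if and only if
each $s_n(x_n)$ is $m_n$ times a unit of\/~$\Zh$.
\end{theorem}

For instance, we may take $x_1=[\C P^1]$ and $x_2=[\C P^2]$.

\begin{theorem}[L\"u and Panov {\cite[Theorem~3.8]{lu-pa16}}]\label{Lgen}
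The ring $\OU$ is generated by the classes of the complex
projective spaces and of the manifolds $L(a,k)$.
\end{theorem}

Products of toric Fano manifolds are toric Fano. By
Example~\ref{exL}, the classes of toric Fano manifolds therefore
span $\OU$ as an abelian group.

Two ring homomorphisms will be relevant. The first is the
$\chi_y$-genus~\cite{hirz66}, which we write in homogeneous form:
\[
  \chi\colon\Om\to\Zh[\alpha,\beta],\qquad
  \chi[M]=\sum_{p=0}^n(-1)^p\chi^p(M)\,\alpha^p\beta^{n-p}.
\]
Here $\chi^p$ is the combination of Chern numbers which equals
$\sum_q(-1)^qh^{p,q}$ on projective $n$-folds. The polynomial
$\chi[M]$ is symmetric by Serre duality. Its values at $(0,1)$ and
$(1,1)$ are the Todd genus and the Euler number, respectively. We
have
\begin{equation}\label{chiP}
  \chi[\C P^1]=\alpha+\beta,\qquad
  \chi[\C P^2]=(\alpha+\beta)^2-\alpha\beta.
\end{equation}

The second is the forgetful homomorphism
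\[
  \rho\colon\Om\to\OSO\otimes\Zh.
\]
It is surjective. Its target is a polynomial algebra with one
generator in each degree $4k>0$, and elements of the target are
determined by their Pontryagin numbers.

We say that a closed almost complex manifold $M$ is of \emph{Tate
type} if
\[
  \chi^p(M)=(-1)^pb_{2p}(M)\quad\text{for all }p.
\]
Projective manifolds with $h^{p,q}=0$ for $p\ne q$ are of Tate
type, and so toric manifolds are. The same is true of a closed
symplectic manifold having a Hamiltonian circle action with
isolated fixed points. Indeed, both $b_{2p}$ and $(-1)^p\chi^p$
count the fixed points with $p$ negative weights, by Morse theory
and by the fixed point formula for the
$\chi_y$-genus~\cite{ha-ta72}.

Let $J\subset\Om$ be the $\Zh$-span of the differences $[V]-[V']$,
where $V$ and $V'$ are diffeomorphic toric Fano manifolds. Define
$I\subset J$ in the same way, using only pairs related by an
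orientation-preserving diffeomorphism.

\begin{lemma}\label{IJ}
Both $I$ and $J$ are graded ideals of $\Om$, and
\begin{itemize}
\item[(a)] $J\subset\Ker\chi$ and
$I\subset\Ker\chi\cap\Ker\rho$;
\item[(b)] $I_{2n}=J_{2n}$ for odd $n$;
\item[(c)] $[\C P^1]\cdot J\subset I$.
\end{itemize}
\end{lemma}
\begin{proof}
The two subgroups are preserved under multiplication by the class
of a toric Fano manifold. Such classes span $\Om$, so $I$ and $J$
are ideals. Statement~(a) holds because toric manifolds are of
Tate type. For~(b) and~(c), note that $V$ in the first case and
$\C P^1\times V$ in the second case have an orientation-reversing
self-diffeomorphism, given by conjugation of $V$ or of $\C P^1$.
Composing with it if necessary, we can make any diffeomorphism
preserve the orientation.
\end{proof}

\begin{proposition}\label{kernels}
Let $x_1=[\C P^1]$, $x_2=[\C P^2]$, $x_3,x_4,\ldots$ be polynomial
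generators of $\Om$ such that $\chi(x_n)=0$ for $n\ge3$. Then
\begin{gather*}
  \Ker\chi=(x_3,x_4,x_5,\ldots),\qquad
  \Ker\rho=(x_1,x_3,x_5,\ldots),\\
  \Ker\chi\cap\Ker\rho=(x_{2k+1},\;x_1x_{2k+2}\colon k\ge1).
\end{gather*}
Furthermore, let $f\colon\Om_{2n}\to A$ be a homomorphism of\/
$\Zh$-modules vanishing on $\Ker\chi\cap\Ker\rho$. Then
$f=f_1+f_2$, where $f_1$ vanishes on $\Ker\chi$ and $f_2$ vanishes
on $\Ker\rho$.
\end{proposition}
\begin{proof}
The two polynomials~\eqref{chiP} are algebraically independent,
which gives $\Ker\chi$. For odd $n$ we have $\rho(x_n)=0$ by
degree reasons. Hence $\rho$ maps $\Zh[x_2,x_4,\ldots]$ onto
$\OSO\otimes\Zh$. The two algebras are free of the same finite
rank in each degree, so this map is an isomorphism, which gives
$\Ker\rho$. The intersection of two monomial ideals is generated
by the least common multiples of their generators, and the third
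formula follows.

Let $f_1$ agree with $f$ on the monomials in $x_1,x_2$ and vanish
on all other monomials, and put $f_2=f-f_1$. A monomial in
$\Ker\rho$ either involves only $x_1$ and $x_2$, or lies in
$\Ker\chi\cap\Ker\rho$. In both cases $f_2$ vanishes on it.
\end{proof}

\section{Diffeomorphic toric Fano manifolds}
By Lemma~\ref{IJ} and Proposition~\ref{kernels}, it remains to
find a polynomial generator of $\Om$ in $J_{2n}$ for every
$n\ge3$. Throughout this section $\eps=\pm1$.

\subsection*{Odd dimensions}

\begin{construction}\label{constrP}
Let $\pm e$ be the rays of $\C P^1$. For $b\ge1$, the manifold
$G_b=\C P^1(b;e)$ is Fano by Lemma~\ref{isfano}. Its rays are
$\pm e$ and vectors $f_0,\ldots,f_b$ with $f_0+\cdots+f_b=e$. For
$a\ge1$ set
\[
  P_\eps(a,b)=G_b(a;\eps e).
\]
This is a $\C P^1$-bundle over $\C P^a\times\C P^b$, of complex
dimension $a+b+1$. By Lemmata~\ref{isfano} and~\ref{isdiff},
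$P_{+}(a,b)$ and $P_{-}(a,b)$ are diffeomorphic toric Fano
manifolds.

Let $S$, $S'$, $v$, $u$ be the divisor classes of the rays $e$,
$-e$, $f_j$, $r_j$, respectively. Theorem~\ref{toric}~(a) gives
\begin{equation}\label{relP}
  S'-S=\eps u+v,\qquad SS'=u^{a+1}=v^{b+1}=0,\qquad
  Su^av^b=S'u^av^b=1.
\end{equation}
\end{construction}

\begin{lemma}\label{snP}
If $a$ and $b$ are odd and $n=a+b+1$, then
\[
  s_n\bigl[P_\eps(a,b)\bigr]=2\eps\binom{n-1}{a}.
\]
\end{lemma}
\begin{proof}
We have $u^n=v^n=0$, so $s_n=S^n+(S')^n$ by~\eqref{sn}. The
relations~\eqref{relP} imply $S^2=-(\eps u+v)S$ and
$(S')^2=(\eps u+v)S'$. As $n-1$ is even,
\[
  S^n+(S')^n=(S+S')(\eps u+v)^{n-1}=2\eps^a\binom{n-1}{a}.
  \qedhere
\]
\end{proof}

\begin{example}\label{ex3}
The threefolds $P_\eps(1,1)$ have $s_3=4\eps$, $c_1c_2=24$ and
$c_3=8$. From $s_3=c_1^3-3c_1c_2+3c_3$ we get $c_1^3=48+4\eps$.
These are the well-known diffeomorphic Fano threefolds of degrees
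$52$ and~$44$.
\end{example}

\begin{lemma}\label{xodd}
For odd $n\ge3$ there is $x_n\in J_{2n}$ with $s_n(x_n)=2^n$.
\end{lemma}
\begin{proof}
Let $x_n$ be the sum of the differences
$[P_+(a,n-1-a)]-[P_-(a,n-1-a)]$ over $a=1,3,\ldots,n-2$. By
Lemma~\ref{snP},
\[
  s_n(x_n)=4\sum_{a\text{ odd}}\binom{n-1}{a}=4\cdot2^{n-2}.
  \qedhere
\]
\end{proof}

\subsection*{Even dimensions}
The same calculation shows that $s_n$ vanishes on $P_\eps(a,b)$
when $n$ is even. We therefore replace $G_b$ by a fibre in which
the lines degenerate over a hyperplane.

\begin{construction}\label{constrQ}
Let $b\ge2$. The rays of $\C P^1\times\C P^b$ are $\pm e$ and
$f_0,\ldots,f_b$, where now $f_0+\cdots+f_b=0$. Let
$\pi\colon H_b\to\C P^1\times\C P^b$ be the blow-up along the
invariant submanifold $\{pt\}\times\C P^{b-1}$ corresponding to
the cone spanned by $-e$ and~$f_0$. Then $H_b$ is a toric manifold
with one additional ray $g=f_0-e$.

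The manifold $H_b$ is Fano. Indeed, the ideal sheaf of the centre
twisted by $\mathcal O(1,1)$ is globally generated. If $E$ is the
exceptional divisor, it follows that $\pi^*\mathcal O(1,1)-E$ is
globally generated and $\pi$-ample. Adding the pullback of the
ample bundle $\mathcal O(1,b)$, we obtain an ample class, and this
class is $\pi^*\mathcal O(2,b+1)-E=-K_{H_b}$.

Both $e$ and $-e$ are rays of $H_b$. For $a\ge1$ set
\[
  Q_\eps(a,b)=H_b(a;\eps e).
\]
By Lemmata~\ref{isfano} and~\ref{isdiff}, $Q_+(a,b)$ and
$Q_-(a,b)$ are diffeomorphic toric Fano manifolds of complex
dimension $a+b+1$.

Let $S$, $S'$, $D$, $E$ be the divisor classes of the rays $e$,
$-e$, $f_0$, $g$, respectively. Let $v$ be the common class of
$f_1,\ldots,f_b$, and let $u$ be that of $r_0,\ldots,r_a$.
Theorem~\ref{toric}~(a) gives
\begin{equation}\label{relQ}
\begin{gathered}
  D+E=v,\qquad S'+E-S=\eps u,\\
  SS'=SE=S'D=0,\qquad u^{a+1}=Dv^b=Ev^b=0,\\
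  S'u^av^b=DEu^av^{b-1}=1.
\end{gathered}
\end{equation}
In particular, $v^{b+1}=0$.
\end{construction}

\begin{lemma}\label{snQ}
If $a$ is odd, $b$ is even and $n=a+b+1$, then
\[
  s_n\bigl[Q_\eps(a,b)\bigr]=\eps\left(\binom{n}{a+1}-1\right).
\]
\end{lemma}
\begin{proof}
Since $n-1>a$ and $n-1>b$, we have $u^{n-1}=v^{n-1}=0$.
Formula~\eqref{sn} becomes $s_n=S^n+(S')^n+D^n+E^n$. We evaluate
the four terms using~\eqref{relQ}.

Multiplying the relation $S'+E-S=\eps u$ by $S$ gives
$S^2=-\eps uS$, so $S^n=0$. Multiplying it by $S'$ and using
$S'E=S'v$ gives $(S')^2=(\eps u-v)S'$. Hence
\[
  (S')^n=S'(\eps u-v)^{n-1}=\eps\binom{n-1}{a}.
\]
Multiplying the same relation by $DE$ gives $DE^2=\eps uDE$.
Therefore, for $1\le k\le n-1$,
\begin{equation}\label{DE}
  DE^kv^{n-1-k}=DE(\eps u)^{k-1}v^{n-1-k}=
  \begin{cases}
    \eps&\text{if }k=a+1,\\
    0&\text{otherwise},
  \end{cases}
\end{equation}
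because $u^{a+1}=0$ and $Dv^b=0$. As $a+1$ is even, it follows
that
\[
  D^n=D(v-E)^{n-1}=\eps\binom{n-1}{a+1}.
\]
Finally, iterating the identity $E^{k+1}=vE^k-DE^k$ and
using~\eqref{DE}, we obtain
\[
  E^n=v^{n-1}E-\sum_{k=1}^{n-1}DE^kv^{n-1-k}=-\eps.
\]
The sum of the four terms is
$\eps\bigl(\binom{n-1}{a}+\binom{n-1}{a+1}-1\bigr)$, as claimed.
\end{proof}

The required divisibility property is contained in the following
result, which was found independently by Buchstaber and
Ustinov~\cite{bu-us15}.

\begin{lemma}[L\"u and Panov {\cite[Lemma~4.14]{lu-pa16}}]\label{gcd}
If $k>1$, then the greatest common divisor of the numbers
\[
  \binom{2k+1}{2i}-\binom{2k+1}{2i-1},\qquad 1\le i\le k,
\]
equals $m_{2k}m_{2k+1}$.
\end{lemma}

\begin{lemma}\label{xeven}
For even $n\ge4$ there is $x_n\in J_{2n}$ with
$s_n(x_n)=2m_nm_{n+1}$.
\end{lemma}
\begin{proof}
Write $n=2k$ and put $d_i=\binom{n}{2i}-1$ for $0\le i\le k$, so
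that $d_0=d_k=0$. For $0<i<k$, Lemma~\ref{snQ} shows that the
element
\[
  \bigl[Q_+(2i-1,n-2i)\bigr]-\bigl[Q_-(2i-1,n-2i)\bigr]\in J_{2n}
\]
has $s_n=2d_i$. By Pascal's rule,
\[
  d_i-d_{i-1}=\binom{n+1}{2i}-\binom{n+1}{2i-1},
  \qquad 1\le i\le k.
\]
Since $d_0=0$, these differences generate the same subgroup of
$\Z$ as the $d_i$. This subgroup is $m_nm_{n+1}\Z$ by
Lemma~\ref{gcd}, and we take $x_n$ to be a suitable integral
combination of the elements above.
\end{proof}

\subsection*{The invariant Chern numbers}
We can now identify the two ideals.

\begin{theorem}\label{ideals}
In the ring $\OU\otimes\Zh$ we have
\[
  J=\Ker\chi\qquad\text{and}\qquad I=\Ker\chi\cap\Ker\rho.
\]
\end{theorem}
\begin{proof}
Let $x_1=[\C P^1]$ and $x_2=[\C P^2]$, and for $n\ge3$ take
$x_n\in J_{2n}$ from Lemma~\ref{xodd} or Lemma~\ref{xeven}. The
number $m_j$ is a unit of $\Zh$ for odd $j$, so each $s_n(x_n)$ is
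$m_n$ times a unit. By Theorem~\ref{milnor}, the $x_n$ are
polynomial generators of~$\Om$. We have $\chi(x_n)=0$ for $n\ge3$
by Lemma~\ref{IJ}~(a), so Proposition~\ref{kernels} applies.

The ideal $J$ contains the generators $x_3,x_4,\ldots$ of
$\Ker\chi$. By Lemma~\ref{IJ}~(b) and~(c), the ideal $I$ contains
the generators $x_{2k+1}$ and $x_1x_{2k+2}$, $k\ge1$, of
$\Ker\chi\cap\Ker\rho$. The opposite inclusions are
Lemma~\ref{IJ}~(a).
\end{proof}

The main theorem is the dual form of this statement. It applies,
for example, to $A=\Q$ and to $A=\Z/m$ with $m$ odd.

\begin{theorem}\label{main}
Let $A$ be an abelian group in which $2$ is invertible, and let
$f\colon\OU_{2n}\to A$ be a homomorphism. The following conditions
are equivalent:
\begin{itemize}
\item[(a)] $f$ takes equal values on any two toric Fano manifolds
related by an orientation-preserving diffeomorphism;
\item[(b)] $f$ takes equal values on any two manifolds of Tate
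type related by an orientation-preserving homeomorphism;
\item[(c)] $f$ is the sum of a homomorphism depending only on the
$\chi_y$-genus and a homomorphism depending only on the Pontryagin
numbers.
\end{itemize}
If orientations are ignored in \textup{(a)} and \textup{(b)}, then
each of these two conditions holds if and only if $f$ depends only
on the $\chi_y$-genus.
\end{theorem}
\begin{proof}
Extend $f$ to $\Om_{2n}$. Condition~(a) says that $f$ vanishes on
$I_{2n}$. It implies~(c) by Theorem~\ref{ideals} and
Proposition~\ref{kernels}.

Homeomorphic manifolds of Tate type have the same Betti numbers,
and hence the same $\chi_y$-genus. If the homeomorphism preserves
the orientation, they also have the same Pontryagin numbers, by
Novikov's theorem~\cite{novi65}. Thus (c) implies~(b). Clearly (b)
implies~(a).

The unoriented statement follows in the same way from
$J=\Ker\chi$.
\end{proof}

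\begin{corollary}\label{rational}
A rational linear combination of Chern numbers is an oriented
diffeomorphism invariant of toric manifolds, or of toric Fano
manifolds, if and only if it is a linear combination of the
numbers $\chi^p$ and the Pontryagin numbers. It is an unoriented
diffeomorphism invariant if and only if it is a linear combination
of the~$\chi^p$. Both statements also hold for homeomorphisms.
\end{corollary}

Counting the monomials outside $\Ker\chi\cap\Ker\rho$, we see that
the space of oriented invariants has dimension $(n+1)/2$ for odd
$n$, and $n/2+\pi(n/2)$ for even $n$, where $\pi(k)$ is the number
of partitions of~$k$. The space of all Chern numbers has
dimension~$\pi(n)$.

\begin{corollary}\label{fano}
Let $f$ be a rational linear combination of Chern numbers of
$n$-folds.
\begin{itemize}
\item[(a)] If $f$ is an oriented diffeomorphism invariant of Fano
manifolds, then $f$ is a linear combination of the $\chi^p$ and
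the Pontryagin numbers. The converse holds for $n\le4$.
\item[(b)] For every $n$, the value of $f$ on Fano manifolds is
determined by the oriented diffeomorphism type together with the
Hodge numbers if and only if $f$ is such a linear combination.
\end{itemize}
\end{corollary}
\begin{proof}
Diffeomorphic toric manifolds have equal Hodge numbers. So the
necessity in both~(a) and~(b) follows from
Corollary~\ref{rational}, and the sufficiency in~(b) is clear. A
Fano manifold has $\chi^0=1$ by Kodaira vanishing, and
$\chi^{n-p}=(-1)^n\chi^p$. For $n\le3$, the remaining $\chi^p$ are
then determined by the Euler number. For $n=4$, they are
determined by the Euler number $2-2\chi^1+\chi^2$ and the
signature $2+2\chi^1+\chi^2$.
\end{proof}

For individual Chern numbers we use the theorem of Schreieder and
Tasin~\cite{sc-ta16}. It states that for $n\ge4$ the only Chern
numbers taking finitely many values on the projective structures
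of each smooth $2n$-manifold are $c_n$, $c_1c_{n-1}$ and, when
$n=4$, also~$c_2^2$.

\begin{corollary}\label{single}
Let $n\ge3$. Every Chern number of $n$-folds other than $c_n$,
$c_1c_{n-1}$ and, when $n=4$, $c_2^2$ takes different values on
some pair of toric Fano manifolds related by an
orientation-preserving diffeomorphism. The excluded numbers are
oriented homeomorphism invariants of toric manifolds.
\end{corollary}
\begin{proof}
The case $n=3$ of the first statement is Example~\ref{ex3}
together with Lemma~\ref{IJ}~(b). Let $n\ge4$. The numbers
$\chi^p$ of a projective manifold are bounded by its Betti
numbers, and its Pontryagin numbers are determined up to sign by
the smooth manifold. Any combination of these numbers therefore
takes finitely many values on a fixed smooth manifold. By the
theorem just quoted, the Chern numbers in question are not such
combinations, and Corollary~\ref{rational} applies.

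For the second statement, $c_n$ and $c_1c_{n-1}$ are combinations
of the $\chi^p$ by Libgober and Wood~\cite{li-wo90}, and
$c_2^2=p_2+2c_1c_3-2c_4$ for $n=4$.
\end{proof}

\subsection*{Concluding remarks}
The Todd genus, the Euler number and the Pontryagin numbers are
oriented invariants of all Fano manifolds. The space they span has
codimension $\lfloor(n-3)/2\rfloor$, for $n\ge3$, in the space
given by Corollary~\ref{fano}. Closing this gap requires manifolds
that are not of Tate type, and the first case is the following.

\begin{question}\label{question}
Do there exist diffeomorphic Fano fivefolds with different
$\chi_y$-genera?
\end{question}

A single such pair would settle the oriented problem for Fano
manifolds in all dimensions.

\begin{proposition}
If the answer to Question~\ref{question} is positive, then for
every $n$ the rational linear combinations of Chern numbers that
are oriented diffeomorphism invariants of Fano $n$-folds are
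spanned by the Todd genus, the Euler number and the Pontryagin
numbers.
\end{proposition}
\begin{proof}
We work with rational coefficients. Let $I'$ be the span of the
differences of Fano manifolds related by orientation-preserving
diffeomorphisms. As in Lemma~\ref{IJ}, it is an ideal contained in
$\Ker\rho$, and it contains $\Ker\chi\cap\Ker\rho$ by
Theorem~\ref{ideals}.

Let $x\in\Ker\rho$ be a homogeneous element with zero Todd genus
and zero Euler number. By Proposition~\ref{kernels}, $\chi(x)$ is
divisible by $\alpha+\beta$. It is also symmetric and vanishes at
$(0,1)$ and $(1,1)$. It is therefore divisible by
\[
  \Delta=\alpha\beta(\alpha-\beta)^2(\alpha+\beta)
\]
in the ring $\Q[\alpha+\beta,\alpha\beta]$, which is the image
of~$\chi$.

Now take a pair of fivefolds as in the question. Replacing one of
them by its conjugate variety if necessary, we may assume that the
diffeomorphism preserves the orientation. Their difference
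$z\in I'$ has zero Todd genus and zero Euler number, so $\chi(z)$
is a nonzero constant multiple of~$\Delta$. Hence for $x$ as above
there is $y\in\OU\otimes\Q$ with $\chi(x)=\chi(yz)$. Then
$x-yz\in\Ker\chi\cap\Ker\rho$, so $x\in I'$. Thus every invariant
vanishes on the common kernel of the Todd genus, the Euler number
and the Pontryagin numbers.
\end{proof}

Theorem~\ref{main} does not extend as stated to groups with
$2$-torsion. The Chern numbers modulo $2$ are Stiefel--Whitney
numbers, so they are invariants regardless of orientation. We do
not know whether, for toric manifolds, every $2$-primary oriented
invariant comes from the $\chi_y$-genus and the oriented bordism
class.

\end{document}
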